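\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\dvol}{\mathrm{dvol}}
\def\epsilon{\varepsilon}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Unbounded $KK$-factorization in codimension one]{A short proof of the unbounded $KK$-factorization for Riemannian embeddings in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

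\begin{abstract}
Van Suijlekom and Verhoeven represented the shriek class of a codimension one Riemannian embedding $\imath:X\to Y$ by unbounded $KK$-cycles $\imath_!^\epsilon$ with connection. They proved that the product with $D_Y$ is a spectral triple realizing $[X]=\imath_!\otimes[Y]$, that it expands as $\frac1\epsilon T+D_X+\mathcal O(\epsilon)$, and that the curvature tends to a multiple of the squared mean curvature. We give a short proof of this theorem. Self-adjointness, compactness of the resolvent and the positivity needed for the Kasparov product all follow from the inequality $|f'|\le f^2+a^2$ for the function $f$ defining the cycle. The argument uses neither theorems on sums of self-adjoint operators nor the functoriality of the shriek class, and it applies to the wider class of functions $f$ for which these authors expected their construction to work.
\end{abstract}

\maketitle

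\section{Introduction}
\label{sec:intro}

Noncommutative geometry describes a Riemannian spin$^c$ manifold $X$ by the spectral triple of its Dirac operator $D_X$. This triple is an unbounded $KK$-cycle \cite{BJ} for the fundamental class $[X]$. A $K$-oriented map $\imath:X\to Y$ is described in $KK$-theory by its shriek class $\imath_!$, and the functoriality theorem of Connes and Skandalis \cite{CS} gives
\begin{equation}
\label{eq:factorization}
[X]=\imath_!\otimes[Y].
\end{equation}
Since $KK$-classes forget the metric, one would like to realize \eqref{eq:factorization} by an unbounded product of cycles, in the sense of \cite{KL,Mes}. This was done for submersions in \cite{KS}, and for the round spheres in Euclidean space in \cite{SV1}. Unbounded representatives of more general shriek classes appear in \cite{DGM}. For embeddings of codimension one, van Suijlekom and Verhoeven obtained the following result. The objects in it are defined in sections \ref{sec:geometry} and \ref{sec:modules}.

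\begin{theorem*}[\cite{SV2}]
Let $\imath:X\to Y$ be a co-oriented Riemannian embedding of a closed $2k$-dimensional manifold into a $(2k+1)$-dimensional spin$^c$ manifold, with a tubular neighbourhood of radius $\epsilon_0$. For $0<\epsilon<\epsilon_0$ the following hold.
\begin{enumerate}
\item $\imath_!^\epsilon$ is an unbounded $KK$-cycle representing $\imath_!\in KK_1(C(X),C_0(Y))$.
\item The product operator $\imath_!^\epsilon\times_{\nabla^\epsilon}D_Y$ is essentially self-adjoint with compact resolvent. It defines an even spectral triple for $C(X)$, whose class equals both $\imath_!\otimes[Y]$ and $[X]$.
\item After a unitary identification with $L^2(\Sigma_X)\otimes L^2((-1,1),\C^2)$,
$$
\imath_!^\epsilon\times_{\nabla^\epsilon}D_Y=\frac1\epsilon\,\gamma\otimes T+D_X\otimes1+E_\epsilon,
\qquad \|E_\epsilon\psi\|\le C\epsilon\|\psi\|_{H^1},
$$
where $\gamma$ is the grading of $\Sigma_X$ and $T$ is a fixed unbounded cycle representing $1\in KK_0(\C,\C)$.
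\item The curvature $\Omega^\epsilon$ of $\nabla^\epsilon$ satisfies $\|\Omega^\epsilon+\frac14\Tr(\II_0)^2\|\le C\epsilon$, where $\II_0$ is the second fundamental form of $\imath$.
\end{enumerate}
For each $\epsilon_1<\epsilon_0$, one constant $C$ serves for all $\epsilon\le\epsilon_1$.
\end{theorem*}

The difficulty lies in (2). The product is a Dirac operator on an incomplete manifold, the open tube of radius $\epsilon$, plus a potential $f$ which blows up at the boundary. The proof in \cite{SV2}, which is the only one we know of, splits it into a tangential and a normal part. The tangential part is self-adjoint by the local-global principle for Hilbert modules. The normal part is self-adjoint by an argument from \cite{SV1} involving explicit integrating factors. The two are added using the theorem of Lesch and Mesland \cite{LM} on weakly anticommuting operators. The class of the sum is then found using the unbounded homotopies of \cite{DM}, and identified with the Kasparov product by quoting \eqref{eq:factorization}.

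We keep the operator in the form in which it arises, Dirac operator $Q$ plus potential $S$. The anticommutator of these two terms has order zero and size $|f'|$, whence
$$
QS+SQ\ge-(S^2+a^2)
$$
for a constant $a$. Testing a deficiency vector $u$ against $(S\pm ia)^{-1}u$ then shows that $u=0$. The same inequality determines the domain, gives compactness of the resolvent and verifies Kucerovsky's positivity condition. The operator $T$ needs no analysis of its own, since it is the product operator for a point in $\R$. None of the results listed in the previous paragraph is needed, and \eqref{eq:factorization} comes out as a consequence. We use interior elliptic theory on compact sets \cite[Chapter 10]{HR}, the bounded transform and external product of \cite{BJ}, and the criterion of \cite{Kuc}.

Several ingredients have earlier sources. The cycles themselves are those of \cite{SV2}, and so are the index computation, the twisting unitary, the deformation and the rescaling in section \ref{sec:recovering}. The one-dimensional case of estimate \eqref{eq:graph} is in \cite{SV1}, where Kucerovsky's criterion is also applied to spheres; see \cite{AK} for a similar use of it in index theory. Testing against the inverse of one summand is a device from the perturbation theory of Sohr \cite{Sohr} and Okazawa \cite{Oka}, and we combine it with cut-off functions as in Wolf \cite{Wolf}. On Euclidean domains, essential self-adjointness for potentials of this type was proved in \cite{NNO} by Agmon--Combes--Thomas estimates.

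\medskip
Section \ref{sec:geometry} writes $D_Y$ in Fermi coordinates. Section \ref{sec:modules} defines the cycles and proves (1) and (4). Section \ref{sec:analysis} contains the analysis and identifies the Kasparov product. Section \ref{sec:recovering} completes the proof of (2) and proves (3).

\section{Geometric preliminaries}
\label{sec:geometry}

In this section we fix conventions and derive the one geometric formula that we need.

Let $\nu$ be the unit normal of $\imath$. The radius $\epsilon_0$ is such that $(x,s)\mapsto\exp_{\imath(x)}(s\nu)$ is a diffeomorphism from $X\times(-\epsilon_0,\epsilon_0)$ onto an open subset of $Y$. We use it to regard $N_\epsilon=X\times(-\epsilon,\epsilon)$ as a subset of $Y$. For $\epsilon<\epsilon_0$ the closure of $N_\epsilon$ in $N_{\epsilon_0}$ is compact. By the Gauss lemma the metric is $g_s+ds^2$, where $g_s$ is the metric of $X_s=X\times\{s\}$. The second fundamental form of $X_s$ is the symmetric form $\II_s(v,w)=-\langle\nabla_v\partial_s,w\rangle$. Define a smooth positive function $\Lambda$ on $N_{\epsilon_0}$ by $\Lambda\,\dvol_Y=\dvol_X\,ds$. Then
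\begin{equation}
\label{eq:Lambda}
\Lambda|_{X_0}=1,\qquad \partial_s\log\Lambda=-\operatorname{div}\partial_s=\Tr(\II_s).
\end{equation}

Let $\Sigma_Y$ be the spinor bundle of $Y$, with metric Clifford connection $\nabla$ and Clifford multiplication satisfying $c(v)^*=c(v)$ and $c(v)^2=|v|^2$. In an orthonormal frame $D_Y=i\sum_jc(e_j)\nabla_{e_j}$, so $[D_Y,h]=ic(dh)$ for functions $h$. Put $\gamma=c(\partial_s)$. The restriction of $\Sigma_Y$ to $X_s$ is a spinor bundle graded by $\gamma$, with the induced Clifford multiplication and connection
$$
c_s(v)=ic(v)\gamma,\qquad
\bar\nabla_v=\tfrac12(\nabla_v+\gamma\nabla_v\gamma)=\nabla_v+\tfrac12\gamma\,c(\nabla_v\partial_s).
$$
Indeed, $\bar\nabla$ is an average of metric connections and commutes with $\gamma$. For tangential $v,w$ the commutator $[\bar\nabla_v,c(w)]=\frac12(c(\nabla_vw)-\gamma c(\nabla_vw)\gamma)$ is multiplication by the tangential part of $\nabla_vw$, so $\bar\nabla$ is a Clifford connection. Let $D_{X_s}$ be its Dirac operator. At $s=0$ we obtain $\Sigma_X$ and $D_X$.

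Parallel transport along the normal geodesics identifies each $\Sigma_Y|_{X_s}$ unitarily with $\Sigma_X$. Under this identification $\nabla_{\partial_s}=\partial_s$, and $\gamma$ is independent of $s$. The operators
$$
B_s=\Lambda^{-1/2}D_{X_s}\Lambda^{1/2},\qquad |s|<\epsilon_0,
$$
then form a smooth family of first-order elliptic operators on $\Sigma_X$. They anticommute with $\gamma$, they are symmetric for $\dvol_X=\Lambda\,\dvol_{X_s}$, and $B_0=D_X$. The classical hypersurface formula (see e.g.\ \cite{Baer}) takes the following form.

\begin{lemma}
\label{lem:dirac}
On $N_{\epsilon_0}$ we have $\Lambda^{-1/2}D_Y\Lambda^{1/2}=i\gamma(\partial_s+B_s)$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_{2k}$ be an orthonormal frame of $X_s$. As $\II_s$ is symmetric, $\sum_jc(e_j)c(\nabla_{e_j}\partial_s)=-\Tr(\II_s)$. Hence
$$
i\gamma D_{X_s}=i\sum_jc(e_j)\bar\nabla_{e_j}=D_Y-i\gamma\partial_s+\tfrac i2\gamma\Tr(\II_s).
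$$
Thus $D_Y=i\gamma(\partial_s-\frac12\Tr(\II_s)+D_{X_s})$. By \eqref{eq:Lambda}, conjugation with $\Lambda^{1/2}$ cancels the trace term.
\end{proof}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $e$ the odd self-adjoint unitary generating $\Cl_1$. The class $[X]$ is represented by $(L^2(\Sigma_X),D_X)$ with grading $\gamma$. The class $[Y]\in KK_0(C_0(Y)\otimes\Cl_1,\C)$ is represented by
$$
D=D_Y\otimes\sigma_2\quad\text{on}\quad H_Y=L^2(\Sigma_Y)\otimes\C^2,
$$
with grading $\sigma_3$ and with $e$ acting as $\sigma_1$. Here $Y$ is taken to be complete, so that $D$ is essentially self-adjoint on compactly supported smooth sections \cite{Wolf}. This is no restriction. For given $\epsilon$ the metric can be made complete by a conformal change away from $\overline{N_\epsilon}$, which affects neither the class $[Y]$ \cite[Chapter 11]{HR} nor anything constructed on $N_\epsilon$.

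\section{The immersion modules and their curvature}
\label{sec:modules}

We now recall the cycles of \cite{SV2} and compute their product operator and curvature. Fix a smooth function $f_1:(-1,1)\to\R$ and a constant $a_1>0$ such that
\begin{equation}
\label{eq:f}
\lim_{s\to\pm1}f_1(s)=\mp\infty,\qquad |f_1'|\le f_1^2+a_1^2.
\end{equation}
The choice made in \cite{SV2} is $f_1(s)=-\frac\pi2\tan\frac{\pi s}2$, for which equality holds with $a_1=\frac\pi2$. For $0<\epsilon<\epsilon_0$ put $f(s)=\epsilon^{-1}f_1(s/\epsilon)$ and $a=a_1/\epsilon$, so that $|f'|\le f^2+a^2$ on $(-\epsilon,\epsilon)$.

Let $\E=C_0(N_\epsilon)\otimes\Cl_1$. This ideal is a graded Hilbert module over $C_0(Y)\otimes\Cl_1$ for the inner product $\langle\xi,\eta\rangle=\Lambda\xi^*\eta$, and $C(X)$ acts on it through the projection $N_\epsilon\to X$. Let $S$ be left multiplication by $fe$ on its maximal domain, and set $\imath_!^\epsilon=(\E,S)$.

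\begin{proposition}
\label{prop:shriek}
The pair $\imath_!^\epsilon$ is an unbounded $KK$-cycle representing $\imath_!$.
\end{proposition}
\begin{proof}
The functions $\Lambda^{\pm1}$ are bounded on $N_\epsilon$. So multiplication by $\Lambda^{1/2}$, which commutes with $S$ and $C(X)$, identifies $\E$ with $C_0(N_\epsilon)\otimes\Cl_1$ carrying its standard inner product. The operator $S$ is odd, symmetric and commutes with $C(X)$. Moreover $S\pm i$ has the inverse $(fe\mp i)/(1+f^2)$, which lies in $C_0(N_\epsilon)\otimes\Cl_1=\mathcal K(\E)$. Hence $S$ is self-adjoint and regular with compact resolvent.

The shriek class of an embedding is the Thom class of its normal bundle, extended by zero from a tubular neighbourhood \cite{CS}. For the trivial line bundle, identified with $N_\epsilon$, the Thom class is given on $C_0(N_\epsilon)\otimes\Cl_1$ by $h(s)e$, for any continuous real function $h$ with limits $\mp1$ at $\pm\epsilon$. (This is the orientation convention of \cite{SV2}, under which the Bott class pairs to $+1$ with $[\R]$; compare Lemma \ref{lem:index}.) The bounded transform of $S$ has this form, with $h=f(1+f^2)^{-1/2}$.
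\end{proof}

On $\E^\infty=C_c^\infty(N_\epsilon)\otimes\Cl_1$ we use the connection of \cite{SV2},
$$
\nabla^\epsilon\xi=1\otimes\delta(\xi)+1\otimes\frac1{2\Lambda}\delta(\Lambda)\xi,
$$
where $\delta$ is the universal differential. For an even or odd differential operator $L$ on $\Sigma_Y\otimes\C^2$, let $\nabla^\epsilon_L$ be obtained by replacing $\delta$ with the graded commutator $[L,\cdot\,]$. Since $L$ is local, the functions $1$ and $\Lambda^{\pm1}$ may be cut off outside a neighbourhood of the support of $\xi$. The lift of $L$ is
$$
(1\otimes_\nabla L)(\xi\otimes\phi)=(-1)^{|L||\xi|}\xi\otimes L\phi+\nabla_L^\epsilon(\xi)\phi .
$$

By the definition of $\Lambda$, the map $\xi\otimes\phi\mapsto\xi\phi$ is a unitary
$$
\E\otimes_{C_0(Y)\otimes\Cl_1}H_Y\longrightarrow H_\epsilon:=L^2(N_\epsilon,\Sigma_X\otimes\C^2;\dvol_X\,ds),
$$
where $H_\epsilon$ is graded by $\sigma_3$. It sends the span of the $\xi\otimes\phi$ with $\xi\in\E^\infty$ and $\phi$ smooth onto the space $\core$ of compactly supported smooth sections over $N_\epsilon$. From now on we work in $H_\epsilon$. There $S\otimes1$ is multiplication by $f\sigma_1$, which we again call $S$, and the definition of the lift becomes
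\begin{equation}
\label{eq:lift}
1\otimes_\nabla L=L+\frac1{2\Lambda}[L,\Lambda]=\tfrac12\left(L+\Lambda^{-1}L\Lambda\right).
\end{equation}
For $L=D$ this equals $\Lambda^{-1/2}D\Lambda^{1/2}$ by the chain rule. By Lemma \ref{lem:dirac}, the product operator is therefore given on $\core$ by
\begin{equation}
\label{eq:product}
\imath_!^\epsilon\times_{\nabla^\epsilon}D_Y:=1\otimes_\nabla D+S\otimes1=i\gamma(\partial_s+B_s)\otimes\sigma_2+f\otimes\sigma_1.
\end{equation}

The curvature operator of \cite{MRS} measures the failure of the lift to commute with squaring:
$$
\Omega^\epsilon=1\otimes_\nabla D^2-(1\otimes_\nabla D)^2 .
$$

\begin{proposition}
\label{prop:curvature}
We have $\Omega^\epsilon=\big(\frac1{2\Lambda}[D,\Lambda]\big)^2=-\frac14|d\log\Lambda|^2$. Consequently $\|\Omega^\epsilon+\frac14\Tr(\II_0)^2\|\le C\epsilon$ for $\epsilon\le\epsilon_1<\epsilon_0$.
\end{proposition}
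\begin{proof}
Put $D'=\Lambda^{-1}D\Lambda$. By \eqref{eq:lift},
$$
\Omega^\epsilon=\tfrac12(D^2+D'^2)-\tfrac14(D+D')^2=\tfrac14(D'-D)^2,
$$
and $D'-D=\Lambda^{-1}[D,\Lambda]=ic(d\log\Lambda)\otimes\sigma_2$. The function $|d\log\Lambda|^2$ is smooth on the compact set $\overline{N_{\epsilon_1}}$, and by \eqref{eq:Lambda} it equals $\Tr(\II_0)^2$ at $s=0$.
\end{proof}

\begin{remark}
Both orders of the subtraction defining $\Omega^\epsilon$ occur in the introduction of \cite{MRS}. We chose the one which reproduces the formula stated in \cite{SV2}. The other order gives the represented two-form $\delta\omega+\omega^2$, where $\omega=\frac1{2\Lambda}\delta(\Lambda)$, because $\delta\omega=-2\omega^2$ in the universal calculus. The term $\delta\omega$ is taken to be zero in \cite{SV2}, which affects only the overall sign.
\end{remark}

\section{Analysis of the product operator}
\label{sec:analysis}

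In this section $\epsilon$ is fixed. It costs nothing to treat, along with \eqref{eq:product}, the deformation needed in section \ref{sec:recovering}. For $t\in[0,1]$ define on $\core$
$$
P_t=Q_t+S,\qquad Q_t=i\gamma(\partial_s+B_{ts})\otimes\sigma_2,
$$
so that $P_1$ is the product operator. Each $Q_t$ is symmetric and has smooth coefficients on all of $N_{\epsilon_0}$. It is elliptic there, because its symbol at the covector $\zeta+\tau\,ds$ has square $|\zeta|^2_{g_{ts}}+\tau^2$.

Let $Z$ denote either of the multiplication operators $S\pm ia$. Then $P_t\pm ia=Q_t+Z$, and $Z^*Z=f^2+a^2$ pointwise.

\begin{lemma}
\label{lem:key}
For all $\psi\in\core$,
$$
2\re\langle Z\psi,Q_t\psi\rangle=2\re\langle S\psi,Q_t\psi\rangle\ge-\|Z\psi\|^2 .
$$
\end{lemma}
\begin{proof}
The equality holds because $\langle\psi,Q_t\psi\rangle$ is real. As $\sigma_1$ and $\sigma_2$ anticommute and $f$ depends only on $s$,
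$$
Q_tS+SQ_t=[i\gamma(\partial_s+B_{ts}),f]\otimes\sigma_2\sigma_1=f'\gamma\otimes\sigma_3\ge-(f^2+a^2).\qedhere
$$
\end{proof}

\begin{proposition}
\label{prop:sa}
The operator $P_t$ is essentially self-adjoint on $\core$.
\end{proposition}
\begin{proof}
Let $u\in H_\epsilon$ be orthogonal to $(Q_t+Z)\core$. We have to show that $u=0$. Being a weak solution of the elliptic equation $(Q_t+Z^*)u=0$, the section $u$ is smooth on $N_\epsilon$.

Take a smooth $\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Since $|f|\to\infty$ at $\pm\epsilon$, the functions $\chi_n=\chi(f/n)$, $n\ge1$, have compact support in $N_\epsilon$. So $\psi_n=\chi_nZ^{-1}u$ lies in $\core$, and $Z\psi_n=\chi_nu$. Testing $u$ against $\chi_n\psi_n$ gives
$$
0=\langle u,(Q_t+Z)\chi_n\psi_n\rangle=\langle Z\psi_n,(Q_t+Z)\psi_n\rangle+\langle u,[Q_t,\chi_n]\psi_n\rangle .
$$
By Lemma \ref{lem:key} the first term on the right has real part at least $\frac12\|Z\psi_n\|^2=\frac12\|\chi_nu\|^2$. In the second term $[Q_t,\chi_n]=i\chi_n'\gamma\otimes\sigma_2$, and pointwise
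$$
|\chi_n'|\le\frac{f^2+a^2}n\,|\chi'(f/n)|,\qquad|\psi_n|\le\frac{|u|}{\sqrt{f^2+a^2}} .
$$
As $\chi'(f/n)$ vanishes unless $n\le|f|\le2n$, we obtain
$$
\tfrac12\|\chi_nu\|^2\le\|\chi'\|_\infty\sqrt{4+a^2}\int_{|f|\ge n}|u|^2 .
$$
For $n\to\infty$ the left side tends to $\frac12\|u\|^2$ and the right side to $0$.
\end{proof}

From here on $P_t$ denotes the closure. Let $\W\subset H^1_0(N_\epsilon,\Sigma_X\otimes\C^2)$ be the completion of $\core$ in the norm $\|\psi\|_{H^1}+\|f\psi\|$. This space does not depend on $t$.

\begin{proposition}
\label{prop:triple}
The operator $P_t$ has domain $\W$ and compact resolvent, and $(C^\infty(X),H_\epsilon,P_t)$ is an even spectral triple.
\end{proposition}
\begin{proof}
For $\psi\in\core$, Lemma \ref{lem:key} gives
\begin{equation}
\label{eq:graph}
\|(P_t\pm ia)\psi\|^2=\|Q_t\psi\|^2+2\re\langle Z\psi,Q_t\psi\rangle+\|Z\psi\|^2\ge\|Q_t\psi\|^2 .
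\end{equation}
So the graph norm of $P_t$ controls $\|Q_t\psi\|$, and hence also $\|f\psi\|=\|P_t\psi-Q_t\psi\|$. All elements of $\core$ are supported in the compact set $\overline{N_\epsilon}$, near which $Q_t$ is elliptic. By G{\aa}rding's inequality, $\|Q_t\psi\|+\|\psi\|$ is therefore equivalent to $\|\psi\|_{H^1}$ on $\core$. It follows that the graph norm of $P_t$ is equivalent to the norm of $\W$, so $\dom P_t=\W$. The inclusion $\W\subset H_0^1\to H_\epsilon$ is compact by Rellich's lemma.

Finally, $P_t$ anticommutes with $\sigma_3$. Each $g\in C^\infty(X)$ preserves $\W$, and $[P_t,g]=[Q_t,g]$ is a bundle endomorphism, continuous on $\overline{N_\epsilon}\times[0,1]$.
\end{proof}

\begin{remark}
For the tangent function of \cite{SV2} the domain is exactly $H^1_0$. In that case $f^2\le-f'$, so an integration by parts gives $\|f\psi\|^2\le2\|f\psi\|\|\partial_s\psi\|$ on $\core$.
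\end{remark}

We turn to the Kasparov product. Let $(\E,S)$, $(H,D)$ and $(\E\otimes H,P)$ be unbounded cycles for $(A,B)$, $(B,\C)$ and $(A,\C)$, with $A$ acting unitally on $\E$. Write $M_\xi\phi=\xi\otimes\phi$. Kucerovsky's criterion \cite[Theorem 13]{Kuc} says that the third cycle represents the product of the first two if
\begin{enumerate}
\item[(a)] for homogeneous $\xi$ spanning a dense subspace of $\E$, the operators $M_\xi$ and $M_\xi^*$ map $\dom D$ and $\dom P$ into each other, and $PM_\xi-(-1)^{|\xi|}M_\xi D$ and $DM_\xi^*-(-1)^{|\xi|}M_\xi^*P$ are bounded;
\item[(b)] $\dom P\subset\dom(S\otimes1)$;
\item[(c)] there is a constant $\kappa$ with $2\re\langle(S\otimes1)\psi,P\psi\rangle\ge-\kappa\|\psi\|^2$ for all $\psi\in\dom P$.
\end{enumerate}

\begin{proposition}
\label{prop:product}
The cycle $(H_\epsilon,P_1)$ represents $\imath_!\otimes[Y]$.
\end{proposition}
\begin{proof}
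For homogeneous $\xi\in\E^\infty$, the operators $M_\xi$ and $M_\xi^*$ are multiplication by $\xi$ and by $\Lambda\xi^*$. They preserve compactly supported smooth sections, which form cores for $D$ and $P_1$. Both $P_1-D$ and the graded commutators of $D$ with $\xi$ and $\Lambda\xi^*$ have order zero. On these cores the two operators in (a) are thus smooth bundle maps with compact support in $N_\epsilon$. They are bounded, and (a) follows by taking closures.

Condition (b) holds because $\dom P_1=\W$. For (c), Lemma \ref{lem:key} gives
$$
2\re\langle S\psi,P_1\psi\rangle\ge2\|S\psi\|^2-\|Z\psi\|^2=\|S\psi\|^2-a^2\|\psi\|^2
$$
on $\core$, and by continuity on $\W$.
\end{proof}

\section{Recovering the hypersurface from the product}
\label{sec:recovering}

It remains to compare $P_1$ with $D_X$, first as a class and then as an operator. We begin with the case $X=\{0\}$, $Y=\R$. Here $\gamma=1$, $B_s=0$, every $\epsilon>0$ is allowed, and the product operator is
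$$
T_\epsilon=i\partial_s\,\sigma_2+f\sigma_1=\begin{pmatrix}0&\partial_s+f\\-\partial_s+f&0\end{pmatrix}
\quad\text{on }L^2((-\epsilon,\epsilon),\C^2).
$$
We put $T=T_1$. Conjugation by the even matrix $\operatorname{diag}(i,1)$ turns $T_\epsilon$ into $i\partial_s\,\sigma_1-f\sigma_2$, which is the form used in \cite{SV2}.

\begin{lemma}
\label{lem:index}
The operator $T_\epsilon$, with grading $\sigma_3$, represents $1\in KK_0(\C,\C)=\Z$.
\end{lemma}
\begin{proof}
By Propositions \ref{prop:sa} and \ref{prop:triple}, $T_\epsilon$ is self-adjoint with compact resolvent, and its domain lies in $H^1_0$. Let $F(s)=\int_0^sf$. The signs in \eqref{eq:f} show that $F$ is bounded above. The solutions of the differential equation $T_\epsilon u=0$ are spanned by $(e^F,0)$ and $(0,e^{-F})$. The first is bounded, so it lies in $\ker T_\epsilon^*=\ker T_\epsilon$. The second is bounded away from zero, so it is not in $H^1_0$. The index is therefore $1$.
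\end{proof}

For general $X$ write $H_\epsilon=L^2(\Sigma_X)\otimes L^2((-\epsilon,\epsilon),\C^2)$ and $p_\pm=\frac12(1\pm\gamma)$.

\begin{lemma}
\label{lem:twist}
The unitary $V=p_+\otimes1+p_-\otimes i\sigma_2$ commutes with $C(X)$, carries the grading to $\gamma\otimes\sigma_3$, and satisfies
$$
VP_tV^*=B_{ts}+\gamma\otimes T_\epsilon .
$$
\end{lemma}
\begin{proof}
Conjugation by $V$ fixes functions, $\partial_s$, $\gamma$ and $\sigma_2$, and it multiplies $\sigma_1$ and $\sigma_3$ by $\gamma$. For $B=B_{ts}$ we have $p_\pm B=Bp_\mp$, so $VBV^*=iB\gamma\otimes\sigma_2$. Hence $V(i\gamma B\otimes\sigma_2)V^*=-\gamma B\gamma=B$.
\end{proof}

\begin{proposition}
\label{prop:class}
The cycle $(H_\epsilon,P_1)$ represents $[X]$.
\end{proposition}
\begin{proof}
The coefficients of $Q_t$ are continuous on $\overline{N_\epsilon}\times[0,1]$. So the invertible operators $P_t\pm i:\W\to H_\epsilon$ depend norm continuously on $t$, and so do their inverses. Consider the symmetric operator $P_\bullet=(P_t)_t$ on the Hilbert module $C([0,1],H_\epsilon)$, with domain $C([0,1],\W)$. The operators $P_\bullet\pm i$ are bijective with inverses in $C([0,1],\mathcal K(H_\epsilon))$, so $P_\bullet$ is self-adjoint and regular with compact resolvent. Its commutators with $C^\infty(X)$ are bounded, as seen in the proof of Proposition \ref{prop:triple}. It is thus an unbounded cycle, and its bounded transform is a homotopy between those of $P_1$ and $P_0$.

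By Lemma \ref{lem:twist}, $P_0$ is unitarily equivalent to $D_X\otimes1+\gamma\otimes T_\epsilon$ with grading $\gamma\otimes\sigma_3$. This tensor sum represents the external product of $[X]$ and $[T_\epsilon]$ \cite{BJ}, which is $[X]$ by Lemma \ref{lem:index}.
\end{proof}

To let $\epsilon$ vary we pass to the fixed interval $(-1,1)$, using the unitary $(R_\epsilon\psi)(x,s)=\sqrt\epsilon\,\psi(x,\epsilon s)$.

\begin{proposition}
\label{prop:expansion}
With $E_\epsilon=B_{\epsilon s}-B_0$ we have
$$
R_\epsilon V\,(\imath_!^\epsilon\times_{\nabla^\epsilon}D_Y)\,V^*R_\epsilon^*=\frac1\epsilon\,\gamma\otimes T+D_X\otimes1+E_\epsilon .
$$
For each $\epsilon_1<\epsilon_0$ there is a constant $C$ such that $\|E_\epsilon\psi\|\le C\epsilon\|\psi\|_{H^1}$ for all $\epsilon\le\epsilon_1$ and all $\psi\in H^1(X\times(-1,1),\Sigma_X\otimes\C^2)$.
\end{proposition}
\begin{proof}
Conjugation by $R_\epsilon$ sends $\partial_s$, $f$ and $B_s$ to $\epsilon^{-1}\partial_s$, $\epsilon^{-1}f_1$ and $B_{\epsilon s}$. Since $B_0=D_X$, the formula follows from Lemma \ref{lem:twist} with $t=1$. The coefficients of the first-order operator $B_r-B_0$ are smooth on $X\times[-\epsilon_1,\epsilon_1]$ and vanish at $r=0$. Hence $B_r-B_0:H^1(\Sigma_X)\to L^2(\Sigma_X)$ has norm at most $C|r|$. Apply this to $\psi(\cdot,s)$ with $r=\epsilon s$, square, and integrate over $s$.
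\end{proof}

\begin{remark}
If $\epsilon_0$ is not the largest possible radius of a tubular neighbourhood, we may take $\epsilon_1=\epsilon_0$ and obtain one constant for the whole family, as stated in \cite{SV2}. For the largest radius this can fail, as one sees from the unit sphere, where $B_s=(1+s)^{-1}D_X$.
\end{remark}

\section{Summary and Outlook}
\label{sec:outlook}

The theorem is now proved. Part (1) is Proposition \ref{prop:shriek}, part (2) consists of Propositions \ref{prop:sa}, \ref{prop:triple}, \ref{prop:product} and \ref{prop:class}, part (3) is Lemma \ref{lem:index} with Proposition \ref{prop:expansion}, and part (4) is Proposition \ref{prop:curvature}.

The function $f$ entered only through \eqref{eq:f}. In the last section of \cite{SV2} it is suggested that the tangent can be replaced by any function for which $f^2+f'$ and $f^2-f'$ are bounded below. This is the inequality in \eqref{eq:f}. The suggestion is therefore correct for every smooth $f$ with the limits in \eqref{eq:f}, which are needed in any case for $(\E,S)$ to be a cycle representing $\imath_!$.

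We have not treated higher codimension. Section \ref{sec:analysis} never required the tangential and normal parts of the operator to be self-adjoint separately, so its method may be useful there, where such a splitting is harder to obtain.

\end{document}
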